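\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ti}{\mathrm i}
\newcommand{\T}{\mathbb T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\se}{\mathsf e}
\newcommand{\sff}{\mathsf f}
\newcommand{\sv}{\mathsf v}
\newcommand{\sw}{\mathsf w}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\sM}{\mathsf M}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{$Q$-operators on Hopf surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rains and Rosengren proved that the $Q$-operators of the Ruijsenaars model commute. We show that this is the case $G=1$ of a theorem valid for every finite group $G$ acting freely and linearly on $\mathbb C^2\setminus\{0\}$. The resulting integral transformation expresses $S$-duality for the superconformal index of $\mathrm{SU}(n)$ gauge theory with $2n$ flavours on all three-dimensional spherical space forms, including all lens spaces and the Poincar\'e sphere. The proof is uniform in $G$ and $n$, and assumes no hypergeometric identity.
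\end{abstract}

\maketitle

\section{Introduction}

Besides its commuting difference operators, the relativistic many-body system of Ruijsenaars \cite{ru} has a family of integral operators $Q_c$, built from the elliptic gamma function. Rains and Rosengren \cite{rr} proved that $[Q_c,Q_d]=0$. This settled a conjecture of Gadde, Rastelli, Razamat and Yan \cite[Eq.\ (D.2)]{grry}, who arrived at the same identity from $S$-duality of $\mathrm{SU}(n)$ gauge theory with $2n$ flavours. The case $n=2$ had been obtained by van de Bult \cite{vdb}, and a hyperbolic analogue by Belousov et al.\ \cite{bdkk}.

Let us indicate why one should expect a more general result. The elliptic gamma function is a quotient of two determinants on the polynomial ring in two variables, on which a matrix $\gamma=\operatorname{diag}(p,q)$ acts. It is thus attached to the Hopf surface $(\mathbb C^2\setminus\{0\})/\langle\gamma\rangle\simeq S^3\times S^1$. The variables $x_1,\dots,x_n$ of the Ruijsenaars model describe an $n$-dimensional representation of its fundamental group $\mathbb Z$. Other Hopf surfaces arise if we also divide by a finite group $G$ that acts freely. The determinants should then be taken over $G$-invariants, and one should integrate over representations of $G\rtimes\mathbb Z$. Since $S$-duality is a statement about the gauge theory and not about the manifold, it predicts commuting operators for each $G$.

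Earlier work in this direction concerns cyclic groups. For cyclic $G\subseteq\mathrm{SU}(2)$, the relevant integrals are the lens space indices of Benini, Nishioka and Yamazaki \cite{bny}. Alday, Bullimore and Fluder \cite{abf} showed $S$-duality on a one-parameter slice of the three parameters $p$, $q$, $t$. Razamat and Yamazaki \cite{ry} used $S$-duality to relate these indices to a matrix version of the Ruijsenaars model; see also \cite{y}. The transformations of Rains \cite{ra} were extended to the same lens spaces by Kels and Yamazaki \cite{ky}, and a one-dimensional beta integral for a second family of lens spaces was recently found in \cite{lb}. We are not aware of a previous proof of the commutativity for general $n$, $p$, $q$, $t$ and any non-trivial $G$.

Here we prove it for all $G$, abelian or not, and all $n$; see Theorem~\ref{mt}. For $G=1$ the statement, including the range of parameters, is that of \cite[Thm.\ 3.1]{rr}. When $G$ is non-abelian, each side of the identity is a sum of integrals of different dimensions. Example~\ref{ico} shows that the lower-dimensional terms are needed.

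The two proofs in \cite{rr} rest on elliptic Macdonald polynomials and on the transformation of type $A$ from \cite{ra}, respectively. We use neither. In \S\ref{rel} we encode nested contour integrals as words in a non-commutative algebra, and derive three relations from a computation with simple poles. In \S\ref{prf} we expand the two sides of the identity in series, and use the relations to match them term by term.

Comparing residue expansions is also the strategy of \cite{bdkk}. For $G=1$, the finite identities that appear are of the type found by Langer, Schlosser and Warnaar \cite{lsw}, and such identities have been interpreted as wall-crossing formulas \cite{hyy,os}. The algebraic ideas come from the theory of quivers. Our main relation is modelled on the reflection functors of \cite{bgp}, and the factorization in Lemma~\ref{fac} on those of Reineke \cite{re} and Kontsevich and Soibelman \cite{ks}. No results from these papers are needed.

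\section{Notation}

Throughout, $G\subseteq\mathrm{GL}_2(\mathbb C)$ is a finite group such that $\det(1-g)\neq0$ for $g\neq 1$. We fix a diagonalizable matrix $\gamma$ that normalizes $G$, with eigenvalues satisfying $0<|p|,|q|<1$, and let $\Pi=G\rtimes\langle\gamma\rangle$ be the group generated by $G$ and $\gamma$. The parameter $t$ satisfies $|pq|<|t|<1$, and its powers are defined by a fixed choice of $\log t$.

By a \emph{representation} we mean an isomorphism class of finite-dimensional semisimple complex representations of $\Pi$. The one-dimensional ones are called characters. A number $x\in\mathbb C^\ast$ is identified with the character that is trivial on $G$ and maps $\gamma$ to $x$.

Some power $\gamma^m$ is central in $\Pi$. Hence, any irreducible representation has the form $\rho=\rho_0x$, with $\rho_0$ a representation of the finite group $\Pi/\langle\gamma^m\rangle$. We call $|\rho|=|x|$ its \emph{modulus}. The set $\hat\Pi$ of irreducible representations is a finite union of quotients of $\mathbb C^\ast$ by finite groups. We view it as a Riemann surface with the one-form $d\rho=dx/2\pi\ti x$.

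We write $\T^a_R$ for the set of $a$-dimensional representations whose irreducible constituents all have modulus $R$. It carries the measure
$$\int_{\T^a_R}f(V)\,dV=\sum_{l}\frac1{l!}\int_{\substack{|\rho_1|=\dots=|\rho_l|=R\\ \dim\rho_1+\dots+\dim\rho_l=a}}f(\rho_1+\dots+\rho_l)\,d\rho_1\dotsm d\rho_l.$$
Fix $n\geq 1$. For a character $\xi$ with $|\xi|=R^n$, let
$$\cM_\xi=\{V\in\T^n_R;\ \det V=\xi\}.$$
We equip these sets with the measures, depending continuously on $\xi$, for which
$$\int_{\T^n_R}f(V)\,dV=\int_{\T^1_{R^n}}\int_{\cM_\xi}f(V)\,dV\,d\xi.$$
All these measures are preserved by duality and by multiplication with characters.

Let $\cR$ be the ring of virtual representations. Sums involving representations are always taken in $\cR$; for instance, $(1-t)V$ means $V-tV$. We write $P=\mathbb C^2$ for the defining representation of $\Pi$ and
$$P_j=\operatorname{Sym}^jP,\qquad \omega=\det P,\qquad u=\omega/t,\qquad C=1-P+\omega.$$
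Then $|u|=|pq/t|<1$ and
\begin{equation}\label{cp}\dim C=0,\quad\det C=1,\quad C^\ast=\omega^{-1}C,\quad C\sum_{j=0}^NP_j=1-P_{N+1}+\omega P_N.\end{equation}

\section{Gamma functions and $Q$-operators}

For $V\in\cR$, let $\lambda(V)=\det(1-\gamma\,|\,V^G)$. If $\rho$ is irreducible, then $\lambda(\rho)=1-x$ when $\rho$ is a number $x$, and $\lambda(\rho)=1$ otherwise. We define
\begin{equation}\label{gd}\Gamma(V)=\prod_{j=0}^\infty\frac{\lambda(\omega P_jV^\ast)}{\lambda(P_jV)},\qquad h(V)=t^{-\eta(V)}\frac{\Gamma(V)}{\Gamma(tV)},\end{equation}
where
$$\eta(V)=\frac1{|G|}\sum_{g\in G,\,g\neq1}\frac{\tr_V(g)}{\det(1-g)}.$$
Sums of this form are familiar as eta invariants of spherical space forms \cite{aps}.

If the meromorphic function $x\mapsto h(xV)$ has a zero or pole at $x=1$, we let $h(V)$ denote its leading coefficient in powers of $1-x$. We use the same convention for $\lambda$, where it amounts to deleting all factors $1-1$. With this convention, $\lambda$ and $h$ are homomorphisms from the additive group $\cR$ to $\mathbb C^\ast$.

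If all constituents of $V$ satisfy $|u|<|\rho|<1$, then no factor in $h(V)$ vanishes. Since $\Gamma(V)\Gamma(\omega V^\ast)=1$ and $\eta(\omega V^\ast)=\eta(V)$, we then have
\begin{equation}\label{hr}h(uV^\ast)=h(V).\end{equation}
The role of the factor $t^{-\eta}$ is explained by the following identity.

\begin{lemma}\label{hc}
For all $V\in\cR$, $h(CV)=t^{\dim V/|G|}$.
\end{lemma}

\begin{proof}
It suffices to prove this with $V$ replaced by $xV$ for generic $x$, so we may assume that no factors vanish. By \eqref{cp}, the product for $\Gamma(CV)$ telescopes to
$$\frac{\lambda(V^\ast)}{\lambda(V)}=\frac1{\det(-\gamma\,|\,V^G)}.$$
Thus $\Gamma(CV)/\Gamma(tCV)=t^{\dim V^G}$. Since $\tr_C(g)=\det(1-g)$, we also have $\eta(CV)=\dim V^G-\dim V/|G|$.
\end{proof}

Our weight function is $h(-V^\ast V)$. If $V=\rho_1+\dots+\rho_l\in\T^n_R$ has distinct constituents, our convention only removes $l$ factors $1-1$ from $\lambda(V^\ast V)$, and no denominator vanishes. Hence, the weight agrees almost everywhere with a real analytic function of the $\rho_i$.

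For a character $c$, we define
$$(Q_cf)(Y)=\int_{\cM_{\det Y}}f(V)\,h(cYV^\ast)\,h(-V^\ast V)\,dV,$$
where $Y$ is an $n$-dimensional representation. If $|pq/t|<|c|<1$, this is an operator on functions on each $\cM_\xi$. The kernel of $Q_cQ_d$ with respect to the weight function is
$$K_{cd}(X;Y)=\int_{\cM_{\det Y}}h(cYV^\ast+dVX^\ast-V^\ast V)\,dV.$$
We can now state the main result.

\begin{theorem}\label{mt}
Let $c$ and $d$ be characters of $\Pi$, and let $X$ and $Y$ be $n$-dimensional representations with $\det X=\det Y$. Write $|\det Y|=r^n$ and assume that
$$|pq/t|<\frac{|c|r}{|\rho|},\ \frac{|d|r}{|\rho|},\ \frac{|c||\rho'|}{r},\ \frac{|d||\rho'|}{r}<1$$
for all constituents $\rho$ of $X$ and $\rho'$ of $Y$. Then $[Q_c,Q_d]=0$, in the sense that $K_{cd}(X;Y)=K_{dc}(X;Y)$.
\end{theorem}

If $G=1$, then $V=x_1+\dots+x_n$ and $\Gamma(x)$ is the elliptic gamma function. We have
$$h(cYV^\ast)=\prod_{i,j=1}^n\frac{\Gamma(cy_j/x_i)}{\Gamma(cty_j/x_i)},\qquad h(-V^\ast V)=\mathrm{const}\cdot\prod_{i\neq j}\frac{\Gamma(tx_i/x_j)}{\Gamma(x_i/x_j)},$$
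so we recover \cite[Thm.\ 3.1]{rr}.

The lens space $L(N,k)$, where $\gcd(N,k)=1$, corresponds to $\gamma=\operatorname{diag}(p,q)$ and $G=\{\operatorname{diag}(\zeta,\zeta^k);\,\zeta^N=1\}$. Each particle then has a coordinate $(x,m)\in\mathbb C^\ast\times\mathbb Z/N\mathbb Z$, and so does the parameter $c$. The gamma function is
$$\Gamma(x,m)=\frac{\prod_{i,j\geq1,\ i+kj\equiv m}(1-p^iq^j/x)}{\prod_{i,j\geq0,\ i+kj\equiv-m}(1-p^iq^jx)}.$$
For $k=-1$ and $0\leq m<N$, the factor $t^{-\eta}$ is a constant times $t^{m(N-m)/2N}$. This is the zero-point factor in the lens space index \cite{bny,ry}; note that the parameter called $t$ in \cite{ry} is our $pq/t$. Finally, taking $\gamma$ to be a scalar, we may let $S^3/G$ be any spherical space form.

In the following case, the $Q$-operators can be diagonalized simultaneously.

\begin{corollary}
Assume that $\Pi\subseteq\mathbb R_{>0}\,\mathrm{SU}(2)$ and that $\log t$ is real. Then the weight function is positive, and $\mathrm L^2(\cM_1,h(-V^\ast V)\,dV)$ has an orthonormal basis of joint eigenfunctions for all $Q_c$ with $pq/t<|c|<1$.
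\end{corollary}

\begin{proof}
Since $\overline P=P$, we have $\overline{h(V)}=h(\overline V)$, and $\overline V=V^\ast$ on $\cM_1$. Thus, the factors $h(-\rho_i^\ast\rho_j)$ with $i\neq j$ come in conjugate pairs. The factors $1-x$ of $h(-\rho_i^\ast\rho_i)$ have $|x|\leq1$, $x\neq1$, and those with non-real $x$ come in conjugate pairs. This proves positivity. Moreover, $Q_c^\ast=Q_{\overline c}$. By Theorem~\ref{mt}, the $Q_c$ are commuting normal operators. They have continuous kernels and are therefore compact, so the spectral theorem applies.
\end{proof}

\section{Relations between contour integrals}\label{rel}

In this section we assume that $|p|=|q|=\tau$ and write $|t|=\tau^\delta$, where $\delta>0$ will be small. All constituents of $P_j$ have modulus $\tau^j$. Hence, a factor in $h(\rho)$, where $|\rho|=\tau^\sigma$, can vanish only if
\begin{equation}\label{sing}\sigma\in\mathbb Z\setminus\{1\}\qquad\text{or}\qquad\sigma+\delta\in\mathbb Z\setminus\{1\}.\end{equation}

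We fix $Z\in\T_1^{2n}$ and a Fourier mode $\theta$ on the group of characters. That is, for some integer $m$, $\theta(\xi)=\xi(\gamma)^m$ on one connected component and $\theta=0$ on the others. For $V\in\cR$, let
$$\Phi(V)=\begin{cases}\theta(\det V)\,h\big(V^\ast(Z-V)\big),&\dim V=n,\\0,&\dim V\neq n.\end{cases}$$

\begin{lemma}\label{inv}
For all $V,U\in\cR$, $\Phi(V+CU)=\Phi(V)$.
\end{lemma}

\begin{proof}
By \eqref{cp}, adding $CU$ to $V$ changes neither its dimension nor its determinant. It changes $V^\ast(Z-V)$ by
$$C\big(\omega^{-1}U^\ast(Z-V-CU)-V^\ast U\big).$$
If $\dim V=n$, the second factor has dimension $(\dim Z-2n)\dim U=0$. Now apply Lemma~\ref{hc}.
\end{proof}

We will integrate $\Phi$ over nested circles. To keep track of them, we introduce letters $\se_k^a$ and $\sff_k^a$, where $k\in\mathbb Z$ and $a\geq1$, together with two \emph{marked} letters $\sv$ and $\sv'$. Consider a word of length $L$ with exactly one marked letter. When $\delta<1/L$, we can assign to its letters, from left to right, real \emph{positions} $s_1,\dots,s_L$ such that the marked letter has position $0$ and
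\begin{equation}\label{pos}s_{j+1}-s_j>\delta,\qquad 1\leq j\leq L,\qquad\text{where }s_{L+1}=s_1+1.\end{equation}
To a letter $\se^a_k$ or $\sff^a_k$ at position $s$ we attach a variable $V\in\T^a_{\tau^{k+s}}$. We say that $\se_k^a$ \emph{contributes} $V$, that $\sff_k^a$ contributes $-V$, that $\sv$ contributes $0$ and that $\sv'$ contributes $Z$. The \emph{bracket} $\langle\,\cdot\,\rangle$ of the word is obtained by evaluating $\Phi$ at the sum of all contributions and integrating over all the variables. For instance,
\begin{equation}\label{ex}\langle\se_0^n\sv\rangle=\int_{\T^n_{\tau^{-1/2}}}\Phi(V)\,dV,\qquad\langle\sv'\sff_0^n\rangle=\int_{\T^n_{\tau^{1/2}}}\Phi(Z-V)\,dV.\end{equation}

By \eqref{sing}, the integrand has no poles when \eqref{pos} holds. Since \eqref{pos} defines a convex set, Cauchy's theorem shows that the bracket is independent of the positions. It is holomorphic in $\log t$ for $0<\delta<1/L$. We extend it linearly. An identity between finitely many brackets is understood to hold for all sufficiently small $\delta$.

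Let $\phi$ be the automorphism of the free algebra on the unmarked letters given by $\phi(\se_k^a)=\se_{k+1}^a$ and $\phi(\sff_k^a)=\sff_{k+1}^a$. The radius $\tau^{k+s}$ is unchanged under $(k,s)\mapsto(k+1,s-1)$. Applying this to the last letter of a word, and repeating, gives
\begin{equation}\label{cyc}\langle\mathsf m\,\mathsf a\rangle=\langle\phi(\mathsf a)\,\mathsf m\rangle\end{equation}
for any marked word $\mathsf m$ and unmarked word $\mathsf a$.

We grade words by assigning to $\se^a_k$, $\sff^a_k$, $\sv$ and $\sv'$ the bidegrees
$$(a,ka),\qquad(-a,-ka),\qquad(0,0),\qquad(2n,0),$$
respectively. The first entry of the bidegree is called the \emph{rank}. We will work with the formal series
$$\sE_k=1+\sum_{a\geq1}\se_k^a,\qquad\sF_k=1+\sum_{a\geq1}\sff_k^a.$$

\begin{proposition}\label{rp}
The relations
\begin{subequations}
\begin{align}
\label{r1}\sE_k\sF_{k-1}\sE_k^{-1}&=\sF_k^{-1}\sE_{k+1}\sF_k,\qquad k\in\mathbb Z,\\
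\label{r2}\sE_0\sv\sE_0^{-1}&=\sF_0^{-1}\sv'\sF_0,\\
\label{r3}\sF_{-1}\sv&=\sv\sF_{-1}
\end{align}
\end{subequations}
hold inside the bracket. More precisely, take the components of the two sides in any fixed bidegree, which are finite sums. Multiply both by the same words on the left and on the right, so that there is one marked letter in total. Then the results have the same bracket.
\end{proposition}

We first isolate the residue computation. Let $W\in\T^b_R$, and let $\Omega\subseteq\hat\Pi$ consist of the elements whose modulus lies in some open interval around $R$. Let $\psi$ be a function on the subgroup of $\cR$ generated by $\Omega$. We assume that it is holomorphic, in the sense that each $\psi(\pm\rho_1\pm\dots\pm\rho_l)$ is holomorphic on $\Omega^l$. Put
\begin{equation}\label{psi}\Psi(U)=\frac{\psi(U)}{\lambda\big((1-t)U^\ast(W-U)\big)}.\end{equation}

Consider a word in letters $\se^a$, $a\geq 1$, and a single letter $\sw$. Assign to its letters radii in the interval, each less than $|t|$ times the preceding one, with $R$ assigned to $\sw$. Let $[\,\cdot\,]$ denote the integral of $\Psi(\sum_jU_j)$, with one variable $U_j\in\T^a_{R_j}$ for each letter $\se^a$ of radius $R_j$. For a word in letters $\sff^a$ and a single letter $\sw'$, we define $[\,\cdot\,]$ in the same way, but with integrand $\Psi(W-\sum_jU_j)$. As before, the choice of radii is immaterial. We write $\sE=1+\sum_a\se^a$ and $\sF=1+\sum_a\sff^a$. A subscript $a$ selects the terms whose superscripts add up to $a$.

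\begin{lemma}\label{res}
For each integer $a$, and $|t|$ sufficiently close to $1$,
$$\big[(\sE\sw\sE^{-1})_a\big]=\big[(\sF^{-1}\sw'\sF)_{b-a}\big].$$
\end{lemma}

\begin{proof}
For fixed $\psi$ both sides are continuous in $W$, so we may assume that $W$ has distinct constituents. We will show that both sides equal
\begin{equation}\label{gs}\sum_{S\subseteq W,\ \dim S=a}\Psi(S),\end{equation}
where the sum is over subrepresentations.

Let $\sw_S$ be defined as $\sw$, except that $S$ is added to the argument of $\Psi$. We claim that, for any word $\mathsf a$ in the letters $\se^j$,
\begin{equation}\label{mv}[\se^a\sw\,\mathsf a]=\sum_{S\subseteq W}[\sw_S\,\se^{a-\dim S}\mathsf a],\end{equation}
where $\se^0=1$ and $\se^j=0$ for $j<0$. Place the variables of $\mathsf a$ at radii less than $|t|^2R$. They will then cause no poles in what follows. Let $U=\rho_1+\dots+\rho_l$ be the variable of $\se^a$. The relevant denominators in $\Psi$ are $\lambda(U^\ast W)$ and $\lambda(tU^\ast U)$. We can therefore shrink the common modulus of the $\rho_i$ to $R(1+\varepsilon)$, where $\varepsilon$ is much smaller than $1-|t|$.

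Next, we move the $\rho_i$, one at a time, to modulus $R(1-\varepsilon)$. By Schur's lemma, the only poles that are crossed are simple, and lie at the constituents $\rho$ of $W$. In the coordinate $\rho_i=\rho x$, the singular factor is $1/(1-1/x)$. Taking the residue deletes this factor, in agreement with our convention for $\lambda$. After that, the factor $\lambda(\rho_j^\ast\rho)$ of the numerator $\lambda(U^\ast U)$ cancels the same pole in every other variable $\rho_j$. Thus, the residues are labelled by subrepresentations $S\subseteq W$. If $S$ has $j$ constituents, it arises in $l!/(l-j)!$ ways, which gives the correct measure for the sum $U'$ of the remaining variables.

The relevant denominators are now $\lambda(U'^\ast(W-S))$, $\lambda(tS^\ast U')$ and $\lambda(tU'^\ast U')$. Note that $\lambda(tU'^\ast S)$ has been cancelled by the numerator $\lambda(tU'^\ast W)$. None of them vanishes as we shrink the common modulus of $U'$ to just below $|t|R$. This proves \eqref{mv}. It follows that $\sE\sw\sE^{-1}$ can be replaced by $\sum_S\sw_S\sE\sE^{-1}=\sum_S\sw_S$, so the left-hand side equals \eqref{gs}.

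For the right-hand side, note that $U\mapsto\Psi(W-U^\ast)$ has the form \eqref{psi} with $W$ replaced by $W^\ast$. Duality reverses the order of the radii, which turns $\sF^{-1}\sw'\sF$ into $\sE\sw\sE^{-1}$. By the first part, the right-hand side equals $\sum_{\dim S=b-a}\Psi(W-S)$. This is again \eqref{gs}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rp}]
Fix the positions of the letters outside the relation, fix generic values of their variables, and let $B$ be their total contribution. We place the letters of the relation in an open interval $I$ of length less than $1/2$, whose closure avoids the other positions modulo $1$. Let $\Omega$ correspond to the moduli $\tau^{k+s}$, $s\in I$.

For \eqref{r1}, it suffices to show that $\sE_k\sff_{k-1}^a\sE_k^{-1}=\sF_k^{-1}\se_{k+1}^a\sF_k$ inside the bracket. Fix also the variable $V$ of $\sff^a_{k-1}$, at a position $s\in I$. For $U$ in the group generated by $\Omega$, the terms in the argument of $h$ in $\Phi(B-V+U)$ that involve $U$ are
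$$U^\ast(Z-B)-B^\ast U+V^\ast U+U^\ast V-U^\ast U.$$
By \eqref{sing}, when $\delta$ is small the first three terms give no vanishing factors. In $h(U^\ast V)$, such factors occur only in $\lambda(tPU^\ast V)/\lambda(PU^\ast V)$. In $h(-U^\ast U)$, they occur only in $\lambda(U^\ast U)/\lambda(tU^\ast U)$. Hence $\Psi(U)=\Phi(B-V+U)$ has the form \eqref{psi}, with
$$W=PV\in\T^{2a}_{\tau^{k+s}}.$$
Since $P-1=\omega-C$, Lemma~\ref{inv} gives
$$\Psi(W-U)=\Phi(B+(P-1)V-U)=\Phi(B+\omega V-U).$$
As $V$ ranges over $\T^a_{\tau^{k-1+s}}$, $\omega V$ ranges over $\T^a_{\tau^{k+1+s}}$, which is the domain attached to $\se_{k+1}^a$ at position $s$. We obtain \eqref{r1} by applying Lemma~\ref{res} and integrating over $V$ and the outside variables.

For \eqref{r2}, we have $k=0$ and $0\in I$. Vanishing factors now come only from the terms $U^\ast Z-U^\ast U$. Thus $\Psi(U)=\Phi(B+U)$ has the form \eqref{psi} with $W=Z$, and Lemma~\ref{res} applies directly.

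For \eqref{r3}, we move the position $s$ of $\sff_{-1}^a$ across $0$ within $I$. Its variable $V$ is coupled to $Z$ by $h(-V^\ast Z)$. The constituents of $V^\ast Z$ have modulus $\tau^{1-s}$, so by \eqref{sing} no pole is crossed.
\end{proof}

\section{Proof of commutativity}\label{prf}

For a $2n$-dimensional representation $Z$ and a character $\xi$, let
$$J(Z;\xi)=\int_{\cM_\xi}h\big(V^\ast(Z-V)\big)\,dV.$$
We will deduce Theorem~\ref{mt} from the following transformation.

\begin{theorem}\label{jt}
Let $\xi$ and $\xi'$ be characters with $u^n\xi\xi'=\det Z$. Assume that
\begin{equation}\label{jc}|u|<\frac{|\rho|}{|\xi|^{1/n}},\ \frac{|\rho|}{|\xi'|^{1/n}}<1\end{equation}
for all constituents $\rho$ of $Z$. Then $J(Z;\xi)=J(Z;\xi')$.
\end{theorem}

For the moment we keep the assumptions of \S\ref{rel}. Let $\mathfrak A$ be the algebra generated by the unmarked letters, subject to the bihomogeneous components of \eqref{r1}. Let $\mathfrak B$ be the $\mathfrak A$-bimodule generated by $\sv$ and $\sv'$, subject to the components of \eqref{r2} and \eqref{r3}. By Proposition~\ref{rp}, the bracket is well defined on $\mathfrak B$. The map $\phi$ is an automorphism of $\mathfrak A$, and acts on bidegrees by $(\alpha,\beta)\mapsto(\alpha,\beta+\alpha)$.

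We will use formal series whose bidegrees lie in one of the cones
$$\mathcal C_0=\{(\alpha,\beta);\ \beta\geq0,\ \beta+\alpha\geq0\},\qquad\mathcal C_1=\{(\alpha,\beta);\ \beta\geq0,\ \beta-\alpha\geq0\},$$
or in a translate of it. Series belonging to the same cone can be multiplied, since only finitely many terms contribute to each bidegree. Note that $\phi$ maps $\mathcal C_0$ to $\mathcal C_1$. The infinite products
$$\sA=\dotsm\sE_2\sE_1\sE_0,\qquad\sB=\sF_0\sF_{-1}\sF_{-2}\dotsm$$
are supported in $\mathcal C_0$ and $\mathcal C_1$, respectively.

\begin{lemma}\label{fac}
There is a series $\sM_0$ over $\mathfrak A$, with constant term $1$ and supported in the bidegrees $(0,\beta)$, $\beta\geq0$, such that $\phi(\sM_0)=\sM_0$ and
$$\sE_0\sF_{-1}=\phi^{-1}(\sB)\,\sM_0\,\sA.$$
\end{lemma}

\begin{proof}
Any series with constant term $1$ that is supported in $\mathcal C_0$, in $\mathcal C_1$ or in $\mathcal C_0\cap\mathcal C_1$ factors uniquely as $\sM_-\sM_0\sM_+$. Here, the factors are supported in the same cone and have constant term $1$, and their other terms have negative, zero and positive rank, respectively. Indeed, in each non-zero bidegree exactly one factor may have a component, and it is determined by components of smaller bidegree in the order defined by the cone.

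By \eqref{r1}, the series
$$\sM=\sE_0\sF_{-1}\sE_0^{-1}=\sF_0^{-1}\sE_1\sF_0$$
is supported in $\mathcal C_0\cap\mathcal C_1$. If $\sM=\sM_-\sM_0\sM_+$ is its factorization, then
$$\sE_0\sF_{-1}=\sM_-\cdot\sM_0\cdot\sM_+\sE_0,\qquad\sE_1\sF_0=\sF_0\sM_-\cdot\sM_0\cdot\sM_+$$
are factorizations of the same type, in $\mathcal C_0$ and $\mathcal C_1$. Since $\phi(\sE_0\sF_{-1})=\sE_1\sF_0$ and $\phi$ preserves the rank, uniqueness gives
$$\phi(\sM_-)=\sF_0\sM_-,\qquad\phi(\sM_0)=\sM_0,\qquad\phi(\sM_+)\sE_1=\sM_+.$$
Iterating, we find that
$$\sM_-=\sF_{-1}\dotsm\sF_{-N}\,\phi^{-N}(\sM_-),\qquad\sM_+=\phi^N(\sM_+)\,\sE_N\dotsm\sE_1.$$
The non-constant terms of $\phi^{\pm N}(\sM_\pm)$ have $\beta\geq N$. Letting $N\to\infty$ gives $\sM_-=\phi^{-1}(\sB)$ and $\sM_+\sE_0=\sA$.
\end{proof}

For $\beta\geq0$, let $I_\beta$ and $I'_\beta$ be the brackets of the components of bidegree $(n,\beta)$ in $\sA\sv\sA^{-1}$ and $\sB^{-1}\sv'\sB$, respectively. These components are finite sums of words with at most $n$ unmarked letters. Thus, $I_\beta$ and $I_\beta'$ are holomorphic in $\log t$ for $0<\delta<1/(n+1)$.

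\begin{lemma}\label{term}
If $0<\delta<1/(n+1)$, then $I_\beta=I'_\beta$ for all $\beta\geq0$.
\end{lemma}

\begin{proof}
By analytic continuation, we may take $\delta$ as small as we like, depending on $\beta$. We can then compute in $\mathfrak B$. By \eqref{r3} and \eqref{r2},
$$(\sE_0\sF_{-1})\,\sv\,(\sE_0\sF_{-1})^{-1}=\sE_0\sv\sE_0^{-1}=\sF_0^{-1}\sv'\sF_0.$$
This element is a finite sum, as it has only the bidegrees $(\alpha,0)$ with $0\leq\alpha\leq2n$. Inserting Lemma~\ref{fac} and using $\sF_0\,\phi^{-1}(\sB)=\sB$, we obtain
$$\sM_0\,\sA\sv\sA^{-1}\,\sM_0^{-1}=\sB^{-1}\sv'\sB.$$
Take the bracket of the components of bidegree $(n,\beta)$. Each component of $\sM_0^{-1}$ is fixed by $\phi$. By \eqref{cyc}, we may therefore move $\sM_0^{-1}$ to the front, where it cancels $\sM_0$.
\end{proof}

To sum over $\beta$ we need an estimate, which is proved in the Appendix.

\begin{lemma}\label{est}
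Fix $t$ with $0<\delta<1/(n+1)$. The bracket of any word of bidegree $(n,\beta)$ that appears in $\sA\sv\sA^{-1}$ or $\sB^{-1}\sv'\sB$ is bounded in modulus by $D^{\beta+1}|t|^{\beta^2/|G|}$, where $D$ is independent of $\beta$ and of the word.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{jt}]
Assume first that $|p|=|q|=\tau$, $Z\in\T_1^{2n}$ and $0<\delta<1/(n+1)$. The number of words in Lemma~\ref{est} grows polynomially in $\beta$, and their coefficients are $\pm1$. Hence, $\sum_\beta I_\beta$ and $\sum_\beta I'_\beta$ converge absolutely as sums over words. We apply \eqref{cyc} to each word and regroup the terms. Since
$$\phi(\sA)^{-1}\sA=\sE_0,\qquad\sB\,\phi^{-1}(\sB)^{-1}=\sF_0$$
already in the free algebra, this gives
$$\sum_{\beta=0}^\infty I_\beta=\langle\se_0^n\sv\rangle,\qquad\sum_{\beta=0}^\infty I'_\beta=\langle\sv'\sff_0^n\rangle.$$
By Lemma~\ref{term}, the two integrals \eqref{ex} are equal.

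The first of them is $\int\theta(\xi)J(Z;\xi)\,d\xi$, taken over $|\xi|=\tau^{-n/2}$. In the second, put $\xi=\det Z/\det V$ and $V=uV'$. Then $\det V'=\xi'$ and, by \eqref{hr},
$$\Phi(Z-V)=\theta(\xi)\,h(VZ^\ast-V^\ast V)=\theta(\xi)\,h\big(V'^\ast(Z-V')\big).$$
Thus, the second integral is $\int\theta(\xi)J(Z;\xi')\,d\xi$. Since $\theta$ is an arbitrary Fourier mode, $J(Z;\xi)=J(Z;\xi')$ whenever $|\xi|=\tau^{-n/2}$.

It remains to remove the restrictions. Write $Z=\sum_j\rho_jz_j$ and $\xi=\xi_0x$, where $\rho_j$ and $\xi_0$ are fixed and of modulus one. The conditions \eqref{jc} and $|pq|<|t|<1$ define a convex tube domain in the variables $\log z_j$, $\log x$ and $\log t$, on which both sides are holomorphic. We have proved the identity for one choice of the real parts and arbitrary imaginary parts. It therefore holds on the whole domain. This settles the case $|p|=|q|$.

If $|p|\neq|q|$, the central element $\gamma^m$ has distinct eigenvalues, so $\Pi$ is diagonal in a suitable basis. We may then vary $p$ and $q$ while keeping $G$ fixed. The same argument applies with $\log p$ and $\log q$ as two additional variables.
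\end{proof}

\begin{proof}[Proof of Theorem \ref{mt}]
Let $\xi=\det Y$ and $Z=cY+ud^{-1}X$. By \eqref{hr},
$$K_{cd}(X;Y)=J(Z;\xi),\qquad K_{dc}(X;Y)=J(dc^{-1}Z;\xi)=J(Z;c^nd^{-n}\xi).$$
The character $\xi'=c^nd^{-n}\xi$ satisfies $u^n\xi\xi'=\det Z$, and the assumptions of Theorem~\ref{mt} are equivalent to \eqref{jc}. Hence, Theorem~\ref{jt} applies.
\end{proof}

\begin{example}\label{ico}
We check one coefficient of Theorem~\ref{jt} for the Poincar\'e sphere. Let $G\subseteq\mathrm{SU}(2)$ be the binary icosahedral group and let $\gamma$ be the scalar $p=q=\sqrt{tu}$. Take $n=2$, $\xi=1$ and $Z=u^{1/2}(y_1+y_2+y_3+y_4)$ with $y_j\in\mathbb C^\ast$. By \eqref{hr}, $J(Z;1)$ is invariant under each inversion $y_j\mapsto1/y_j$. The theorem says that it is also invariant under $y_j\mapsto y_j/\sqrt{y_1y_2y_3y_4}$. In particular, when we expand in $u$ with $t$ fixed, the monomials $u^2y_1^2$ and $u^2y_1y_2y_3y_4$ must have the same coefficient.

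We divide all contributions by $t^{-4\eta(1)}/(1-t)(1-t^2)$. Since $G$ has no invariants of degrees $1,\dots,11$, the representations $V=x+x^{-1}$ contribute
$$\frac{1+t}2\oint\frac{(1-u)^2(1-x^{\pm2})(1-ux^{\pm2})}{(1-tu)^2(1-tx^{\pm2})(1-tux^{\pm2})}\prod_{j=1}^4\frac{1-tu^{1/2}x^\pm y_j^\pm}{1-u^{1/2}x^\pm y_j^\pm}\,\frac{dx}{2\pi\ti x}+\mathcal O(u^3),$$
where we take the product over all choices of signs. Using the orthogonality of Hall--Littlewood polynomials, one finds that $u^2y_1^2$ has coefficient
$$(1+t)(1-t)^2(2-3t),$$
whereas $u^2y_1y_2y_3y_4$ has coefficient
$$(1+t)(1-t)^2(2-3t+t^3).$$
Thus, the identity fails for this integral alone.

The rest of $\cM_1$ consists of four irreducible representations, each of mass $1/2$. Two of them first appear in $P_7$ and do not affect these coefficients. The other two restrict to $P=2-C$ on $G$. For them, $V^\ast(Z-V)$ restricts to $4-C^2$, and $\eta(C^2)=2$. Together, they add
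$$t^2(1-t^2)\cdot(1-t)p^2u\,y_1^2=(1+t)(1-t)^2t^3\,u^2y_1^2,$$
which is exactly the missing term.
\end{example}

\section*{Appendix: Estimates for the gamma function}

We prove Lemma~\ref{est}. Write
$$h(\rho)=t^{-\eta(\rho)}h_+(\rho)\,h_+(u\rho^\ast),\qquad h_+(\rho)=\prod_{j=0}^\infty\frac{\lambda(tP_j\rho)}{\lambda(P_j\rho)}.$$
Let $\rho$ be irreducible with $|\rho|=\tau^\sigma$, and suppose that the interval $[\sigma,\sigma+\delta]$ stays at a fixed positive distance from $\mathbb Z$. The $j$th factor of $h_+(\rho)$ is a product of $m_j=\dim(P_j\rho)^G$ quotients $(1-tx)/(1-x)$ with $|x|=\tau^{j+\sigma}$. Hence, as $m_j=\mathcal O(j+1)$,
$$\log|h_+(\rho)|=\log|t|\sum_{j<-\sigma}m_j+\mathcal O\Big(\sum_{j\geq0}m_j\tau^{|j+\sigma|}\Big)=\log|t|\sum_{j<-\sigma}m_j+\mathcal O(1+|\sigma|).$$
By Molien's formula,
$$\frac1{1-z}\sum_{j=0}^\infty m_jz^j=\frac{\dim\rho}{|G|(1-z)^3}+\frac1{|G|}\sum_{g\neq1}\frac{\tr_\rho(g)}{(1-z)\det(1-zg)}.$$
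Since no $g\neq1$ has eigenvalue $1$, the last sum has poles of order at most two, all on the unit circle. It follows that $\sum_{j<N}m_j=N^2\dim\rho/2|G|+\mathcal O(N)$. The same estimate applies to $u\rho^\ast$, which has modulus $\tau^{2-\delta-\sigma}$. Combining the two gives
\begin{equation}\label{ha}\log|h(\rho)|=\frac{\log|t|}{2|G|}\,\sigma^2\dim\rho+\mathcal O(1+|\sigma|).\tag{A.1}\end{equation}

Consider now a word of bidegree $(n,\beta)$ in $\sA\sv\sA^{-1}$. Its unmarked letters $\se_{k_j}^{a_j}$ satisfy $k_j\geq0$, $\sum_ja_j=n$ and $\sum_ja_jk_j=\beta$. Choose equally spaced positions $s_j$, with spacing $1/L\geq1/(n+1)>\delta$, and put $\sigma_j=k_j+s_j$. The integrand is
$$\theta\Big(\prod_j\det V_j\Big)\prod_jh(V_j^\ast Z)\prod_{i,j}h(-V_i^\ast V_j).$$
The factors $h(-V_j^\ast V_j)$ are uniformly bounded, and the factor $\theta$ grows at most exponentially in $\beta$. All other factors are covered by \eqref{ha}. Up to $\mathcal O(1+\beta)$, the logarithm of the modulus of their product is
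$$\frac{\log|t|}{2|G|}\Big(2n\sum_ja_j\sigma_j^2-\sum_{i,j}a_ia_j(\sigma_i-\sigma_j)^2\Big)=\frac{\log|t|}{|G|}\Big(\sum_ja_j\sigma_j\Big)^2.$$
Since $\sum_ja_j\sigma_j=\beta+\mathcal O(1)$ and the domain of integration has bounded measure, the estimate follows.

For a word in $\sB^{-1}\sv'\sB$, the unmarked letters are $\sff_{k_j}^{a_j}$ with $k_j\leq0$, $\sum_ja_j=n$ and $\sum_ja_jk_j=-\beta$. The integrand has the same form, with $V_j^\ast Z$ replaced by $V_jZ^\ast$ and with $\theta$ evaluated at $\det Z/\prod_j\det V_j$. The same computation completes the proof.

\begin{thebibliography}{99}

\bibitem{abf} L.~F.\ Alday, M.\ Bullimore and M.\ Fluder, \emph{On S-duality of the superconformal index on lens spaces and 2d TQFT}, J.\ High Energy Phys.\ 2013, no.\ 5, 122.

\bibitem{aps} M.~F.\ Atiyah, V.~K.\ Patodi and I.~M.\ Singer, \emph{Spectral asymmetry and Riemannian geometry II}, Math.\ Proc.\ Cambridge Philos.\ Soc.\ 78 (1975), 405--432.

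\bibitem{bdkk} N.\ Belousov, S.\ Derkachov, S.\ Kharchev and S.\ Khoroshkin, \emph{Baxter operators in Ruijsenaars hyperbolic system I. Commutativity of $Q$-operators}, arXiv:2303.06383.

\bibitem{bny} F.\ Benini, T.\ Nishioka and M.\ Yamazaki, \emph{4d index to 3d index and 2d TQFT}, Phys.\ Rev.\ D 86 (2012), 065015.

\bibitem{bgp} I.~N.\ Bernstein, I.~M.\ Gelfand and V.~A.\ Ponomarev, \emph{Coxeter functors and Gabriel's theorem}, Russian Math.\ Surveys 28 (1973), 17--32.

\bibitem{vdb} F.~J.\ van de Bult, \emph{An elliptic hypergeometric integral with $W(F_4)$ symmetry}, Ramanujan J.\ 25 (2011), 1--20.

\bibitem{grry} A.\ Gadde, L.\ Rastelli, S.~S.\ Razamat and W.\ Yan, \emph{The superconformal index of the $E_6$ SCFT}, J.\ High Energy Phys.\ 2010, no.\ 8, 107.

\bibitem{hyy} C.\ Hwang, P.\ Yi and Y.\ Yoshida, \emph{Fundamental vortices, wall-crossing, and particle-vortex duality}, J.\ High Energy Phys.\ 2017, no.\ 5, 099.

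\bibitem{ky} A.~P.\ Kels and M.\ Yamazaki, \emph{Elliptic hypergeometric sum/integral transformations and supersymmetric lens index}, SIGMA 14 (2018), 013.

\bibitem{ks} M.\ Kontsevich and Y.\ Soibelman, \emph{Stability structures, motivic Donaldson--Thomas invariants and cluster transformations}, arXiv:0811.2435.

\bibitem{lsw} R.\ Langer, M.~J.\ Schlosser and S.~O.\ Warnaar, \emph{Theta functions, elliptic hypergeometric series, and Kawanaka's Macdonald polynomial conjecture}, SIGMA 5 (2009), 055.

\bibitem{os} R.\ Ohkawa and J.\ Shiraishi, \emph{$K$-theoretic wall-crossing formulas and multiple basic hypergeometric series}, preprint, 2024.

\bibitem{ra} E.~M.\ Rains, \emph{Transformations of elliptic hypergeometric integrals}, Ann.\ of Math.\ 171 (2010), 169--243.

\bibitem{rr} E.\ Rains and H.\ Rosengren, \emph{$Q$-operators for the Ruijsenaars model}, arXiv:2503.18057.

\bibitem{ry} S.~S.\ Razamat and M.\ Yamazaki, \emph{S-duality and the $\mathcal N=2$ lens space index}, J.\ High Energy Phys.\ 2013, no.\ 10, 048.

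\bibitem{re} M.\ Reineke, \emph{The Harder--Narasimhan system in quantum groups and cohomology of quiver moduli}, Invent.\ Math.\ 152 (2003), 349--368.

\bibitem{ru} S.~N.~M.\ Ruijsenaars, \emph{Complete integrability of relativistic Calogero--Moser systems and elliptic function identities}, Comm.\ Math.\ Phys.\ 110 (1987), 191--213.

\bibitem{y} M.\ Yamazaki, \emph{Surface defects in the $\mathcal N=2$ lens space index and elliptic integrability}, arXiv:2610.30849.

\bibitem{lb} \emph{An elliptic beta integral on $L(r,-1)\times S^1$ and its applications}, arXiv:2612.10671.

\end{thebibliography}

\end{document}
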